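# Ergodicity at every instant in a quenched bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench from a balanced Fock state fills the Fock space of a Bose Josephson junction with caustics, which accumulate into an ergodic number distribution. We prove that the exact quantum distribution is close to this one at every individual time, from many plasma periods up to $\exp[o((\ln\lambda)^{3/2})]$ periods. Here $\lambda$ is twice the ratio of the Josephson and charging energies. The range exceeds every power of $\lambda$, so there is no revival at the usual revival time $\sqrt\lambda$. From the quench until the end of this range, mean-field rays reproduce the coarse-grained quantum distribution. The results hold for the pendulum and for the finite Bose-Hubbard dimer, with no time averaging and no genericity assumption. The proof combines an exact holomorphic quantization rule with Vinogradov's method.

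---

Light sent through a thick sinusoidal grating is focused again and again. Its rays fold into more and more caustics, which eventually blend into a stationary pattern [1]. Waves need not stay in this pattern, because a wave is a sum of discrete modes, and discrete modes can come back into step. How long the pattern lasts is therefore a question about the arithmetic of the spectrum.

In this Letter we study that question for a Bose Josephson junction (BJJ). O'Dell [2] showed that a quench produces mean-field (MF) caustics in Fock space, which second quantization turns into Airy functions. He also reported that the long-time dynamics are ergodic. The evidence was a numerical average over one window, $21.2\pi\le\omega_{\rm pl}t\le22.2\pi$, at $\lambda=5000$. We prove ergodicity without averaging, with an error bound that remains small for superpolynomial times.

Later work described the structure of these caustics and extended them to three modes and to coupled one-dimensional gases [3–5]. The closest rigorous result we know is Schubert's [6], which builds on Ref. [7]. It gives equilibration of Lagrangian states in integrable systems with error $O(h(1+t)^\beta+1/t)$, where $h$ is the effective Planck constant. That estimate gives out before the time $1/h$ at which wave packets can revive [8,9]. Longer times have been reached by averaging over time [10], and exponential lower bounds on recurrence times are known for random spectra [11]. Van der Corput's method, one of our tools, has been used for semiclassical dispersive estimates [12].

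We take an even number $N$ of atoms with the Bose-Hubbard Hamiltonian
$$
\tfrac12E_c\hat n^2-J(\hat a_l^\dagger\hat a_r+\hat a_r^\dagger\hat a_l),
$$
where $\hat n$ is half the number difference. Put
$$
E_J=(N+1)J,\quad \lambda=\frac{2E_J}{E_c},\quad h=\lambda^{-1/2},\quad \gamma=\frac{4\lambda}{(N+1)^2},\quad \tau=\frac{\omega_{\rm pl}t}{\sqrt2},
$$
with $\omega_{\rm pl}=\sqrt{E_cE_J}/\hbar$. In units of $E_J$ the Hamiltonian is exactly
$$
(\hat H\psi)_n=(hn)^2\psi_n-\tfrac12\sum_\pm\sqrt{1-\gamma h^2(n\pm\tfrac12)^2}\;\psi_{n\pm1}. \tag{1}
$$
The state is $\psi_\tau=e^{-i\tau\hat H/h}\psi_0$, where $\psi_0$ is the Fock state $n=0$. We allow $0\le\gamma\le\gamma_0$ for any fixed $\gamma_0<1$, which covers the whole Josephson regime. The case $\gamma=0$, with $n\in\mathbb Z$, is the rigid pendulum of Ref. [2]. Positive constants $C,c$ depend only on $\gamma_0$ and may change from line to line.

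We begin with the rays. With $y=hn$, they are the trajectories of
$$
H(y,\phi)=y^2-\sqrt{1-\gamma y^2}\cos\phi
$$
that start at $y=0$ with $\phi_0$ uniformly distributed. A ray has energy $E=-\cos\phi_0$. For $|E|<1$ the energy contour is a single closed curve in $y^2<2-\gamma$, on which
$$
\dot y^2=R(y,E):=1-\gamma y^2-(y^2-E)^2=(x_+-y^2)(y^2-x_-). \tag{2}
$$
Here $x_+x_-=E^2-1$ and $x_+-x_-=\Delta:=(4-4\gamma E+\gamma^2)^{1/2}$. The period is
$$
T(E)=4\mathrm K(m)/\sqrt\Delta,\qquad m=x_+/\Delta,\qquad m(1-m)=(1-E^2)/\Delta^2, \tag{3}
$$
where $\mathrm K$ is the complete elliptic integral. It is analytic at $E=-1$ and diverges logarithmically at the separatrix $E=1$. Averaging each ray over its period gives the ergodic density
$$
P(y)=\frac2\pi\int_{|E|<1,\ R>0}\frac{dE}{T(E)\sqrt{(1-E^2)R(y,E)}}. \tag{4}
$$
For $\gamma=0$ this is the distribution of Refs. [1,2].

To compare with the quantum dynamics, define
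$$
D(\tau)=\sup_y\Big|\sum_{hn\le y}|\langle n|\psi_\tau\rangle|^2-\int_{-\infty}^yP\Big|.
$$
Let $D_{\rm ray}(\tau)$ be the Lévy distance between the quantum distribution of $y$ and the ray distribution at the same time. This is the least $\epsilon$ for which the two cumulative distributions agree to within $\epsilon$, allowing horizontal shifts of at most $\epsilon$.

**Theorem.** *Let $\lambda\ge2$, $0\le\gamma\le\gamma_0$, and*
$$
\varepsilon(\tau)=\exp\left[-\frac{(\ln\lambda)^3}{\ln^2[\lambda(1+\tau)]}\right].
$$

*(a) For every $\tau\ge1$, $\;D(\tau)\le C[\tau^{-c}+\varepsilon(\tau)^c]$.*

*(b) For every $\tau\ge0$, $\;D_{\rm ray}(\tau)\le C\varepsilon(\tau)^c$.*

*(c) For large $\lambda$ and any $\tau_0>0$, some $\tau\in[\tau_0,\tau_0e^{C\sqrt\lambda}]$ has $|\langle\psi_0|\psi_\tau\rangle|^2>0.9$, and hence $D(\tau)\ge0.45$.*

Since $P$ has no atoms, every Fock state has probability at most $2D(\tau)$. Part (a) therefore excludes even partial revivals of fixed size while $\tau\to\infty$ and $\ln\tau=o((\ln\lambda)^{3/2})$. Part (c) is the standard recurrence argument, included to show that some limit on the time is necessary.

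We now give the proof. It uses a small cutoff $\eta$ and the energy windows $W_i=[-1+i\eta,1-i\eta]$. We write $\mathcal O(x)$ for a number, vector or operator of norm at most $\eta^{-C}x$. A function is *tame* if its derivatives of each fixed order are $\mathcal O(1)$. We assume $h\le\eta^C$ with $C$ as large as needed; the final choice of $\eta$ will ensure this.

Let $I(E)=\int_{-1}^ET/2\pi$ be the action, $F$ its inverse function, and $\omega=2\pi/T$. Only levels that are even under $n\to-n$ are populated. Our first task is to interpolate them exactly, since any error in a level is multiplied by $\tau$.

**Lemma 1.** *There is a function $F_h=F+\mathcal O(h)$, holomorphic within distance $\eta^C$ of $I(W_1)$ and real on the real axis, with the following property. The even levels in $W_1$ are simple, and they are exactly the values $E_j=F_h(2hj)$, $j\in\mathbb Z$, that lie in $W_1$.*

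*Proof.* We use a phase representation of the kind introduced in Ref. [13]. For $\gamma>0$, map $\psi$ to $f(z)=\sum_n\psi_n\binom{N}{N/2+n}^{1/2}e^{inz}$. Then $\hat H$ becomes
$$
-h^2\partial_z^2-(N\cos z-2\sin z\,\partial_z)/(N+1).
$$
For an eigenvector, $u=f\exp(\sqrt\gamma\cos z/2h)$ therefore satisfies
$$
h^2u''=(V-E)u,\qquad V(z)=-\cos z+\tfrac\gamma4\sin^2z. \tag{5}
$$
Even eigenvectors give $N/2+1$ independent Neumann eigenfunctions on $[0,\pi]$. Each $f$ is a polynomial of degree at most $N/2$ in $\cos z$, so it has at most $N/2$ zeros in $(0,\pi)$. By Sturm's theorem these are the lowest $N/2+1$ Neumann eigenfunctions. The highest has energy at least $(hN/2)^2>1$. Thus the even levels below $1$ are exactly the Neumann eigenvalues below $1$. For $\gamma=0$ this follows directly by Fourier transformation.

Now let $u(z,E)$ solve (5) with $u(\pi)=1$ and $u'(\pi)=0$. For real $E>-1$ we have $V-E<0$ on the imaginary axis, so the odd real solution of (5) is nonzero and purely imaginary at $z=i$. The even real solution is real there. Hence $E$ is a Neumann eigenvalue if and only if $u(i,E)$ is real.

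Put $q=V-E$ and follow the segment $z=\pi+(i-\pi)s$, $0\le s\le1$. We have
$$
\operatorname{Im}V(x+iv)=\sin x\,\sinh v\,(1+\tfrac\gamma2\cos x\cosh v).
$$
For $E\in W_{1/2}$ this gives $\operatorname{Im}q\ge cs^2(1-s)$. Also $\operatorname{Re}q\ge\eta/2-Cs^2$ and $q(i)<-1/2$. So $|q|\ge c\eta$ on the segment.

For complex $E$ within $c\eta$ of $W_{1/2}$, the same bound holds and $-0.1\le\arg q\le\pi+0.1$. The variable $\xi=-\int_\pi^z\sqrt q\,dz$ then obeys $\operatorname{Re}\,d\xi/ds\ge c|q|^{1/2}$.

We apply the Liouville-Green method [14]. The function $U=q^{1/4}u$ satisfies $U_{\xi\xi}=(h^{-2}+\rho)U$ with $\rho=\mathcal O(1)$ and $U_\xi(0)=0$. Thus
$$
U(\xi)=U(0)\cosh(\xi/h)+h\int_0^\xi\sinh[(\xi-\xi')/h]\,\rho\,U\,d\xi'.
$$
Since $\operatorname{Re}\xi$ increases and ends above a positive constant, Gronwall's inequality gives
$$
u(i,E)=\tfrac12[q(\pi)/q(i)]^{1/4}e^{\xi(i,E)/h}[1+\mathcal O(h)]. \tag{6}
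$$

For real $E$, deform the path to run along the real axis from $\pi$ to $0$, passing above the turning point $\phi_t$, and then up to $i$. This gives $\operatorname{Im}\xi(i,E)=\int_0^{\phi_t}\sqrt{E-V}\,d\phi$. The substitution $y=\sqrt{1-E}\tan(\phi/2)$ turns $d\phi/\sqrt{E-V}$ into $2\,dy/\sqrt R$. Differentiating in $E$ therefore shows that $\operatorname{Im}\xi(i,E)=\pi I(E)/2$.

By (6), the function
$$
I_h(E)=\frac h{i\pi}\Big[\ln u(i,E)-\overline{\ln u(i,\bar E)}\Big]
$$
is holomorphic and equals $I(E)+\mathcal O(h)$. The eigenvalue condition is exactly $I_h(E)\in2h\mathbb Z$. Finally, $\operatorname{Re}I_h'\ge c$ within distance $\eta^C$ of $W_{1/2}$, so we may take $F_h=I_h^{-1}$. ∎

Fix a constant $B$, to be chosen later. Lemma 1 and Cauchy's estimates give, for $E_j\in W_2$ and $|k|\le\eta^{-B}$,
$$
E_{j+k}-E_j=2hk\,\omega(E_j)+\mathcal O(h^2). \tag{7}
$$
In particular, the level spacing exceeds $h\eta$.

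Next we express expectation values as sums over these levels. Let $\theta$ be the angle conjugate to $I$, with $\theta=0$ at $y=0$, $0<\phi<\pi$. The reflection $(y,\phi)\to(-y,-\phi)$ adds $\pi$ to $\theta$. Consequently $e^{2ik\theta}=1$ at the starting point of every ray.

On $W_1$ the period is at most $C\ln(1/\eta)$. Gronwall's inequality then shows that the map $(E,\theta)\mapsto(y,\phi)$ is tame. Its Jacobian has modulus $T/2\pi\ge c$, so its inverse is tame too.

Choose a smooth cutoff $0\le\zeta(y)\le1$ that equals $1$ near $\{y^2\le2-\gamma\}$ and has bounded support well inside $\gamma y^2<1$. For a smooth symbol $a(y,\phi)$ vanishing outside this support, define
$$
\langle n+l|\operatorname{Op}(a)|n\rangle=\int_0^{2\pi}a(h(n+l/2),\phi)\,e^{-il\phi}\,\frac{d\phi}{2\pi}
$$
for $|l|\le h^{-1/2}$, and set the other elements to zero. The same rule applied to $H$ gives (1). Taylor expansion of the matrix elements gives the usual semiclassical rules [15]: $\|\operatorname{Op}(a)\|\le C\|a\|_{C^2}$ and
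$$
\begin{aligned}
\operatorname{Op}(a)\operatorname{Op}(a')&=\operatorname{Op}(aa')+O(h),\\
[\hat H,\operatorname{Op}(a)]&=-ih\operatorname{Op}(\dot a)+O(h^2),\\
g(\hat H)\operatorname{Op}(a)&=\operatorname{Op}(g(H)a)+O(h).
\end{aligned} \tag{8}
$$
Here $\dot a$ is the derivative along the rays, and $g$ is smooth with compact support. The remainders involve only a fixed number of derivatives of $a,a',g$.

The last rule follows because the $s$-derivative of $e^{is\hat H}\operatorname{Op}(e^{-isH}a)$ is $O(h(1+|s|)^C)$; one integrates against the Fourier transform of $g$. Taking adjoints gives the rule with $g(\hat H)$ on the right. Taking $a=\zeta$ gives
$$
\langle\psi_0|g(\hat H)|\psi_0\rangle=\int_0^{2\pi}g(-\cos\phi_0)\frac{d\phi_0}{2\pi}+O(h\|g\|_{C^C}). \tag{9}
$$
Write $\alpha_j=\langle E_j|\psi_0\rangle$ and $p_j=|\alpha_j|^2$.

**Lemma 2.** *Let $b$ be tame and supported in $W_3$, let $|k|\le\eta^{-B}$, and put $\hat A=\operatorname{Op}(b(H)e^{2ik\theta})$. Uniformly for all real $\tau$,*
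$$
\langle\psi_\tau|\hat A|\psi_\tau\rangle=S_k[b]+\mathcal O(h),\qquad S_k[b]:=\sum_jp_jb(E_j)e^{i\tau(E_j-E_{j-k})/h}. \tag{10}
$$
*Moreover, over the levels in $W_4$, $\;p_j=\mathcal O(h)$ and $\sum_j|p_{j+1}-p_j|=\mathcal O(h)$.*

*Proof.* The operator $\hat A$ preserves the even subspace, and we work there. Let $\Pi$ project onto the levels in $W_2$, and put $\hat A'=\Pi\hat A\Pi$. By (8),
$$
\hat A=\hat A'+\mathcal O(h),\qquad[\hat H,\hat A']=2hk\hat A'\omega(\hat H)+\mathcal O(h^2).
$$
Define $\hat H'|E_j\rangle=E_{j+k}|E_j\rangle$ on the range of $\Pi$. Then (7) gives $\hat H\hat A'-\hat A'\hat H'=\mathcal O(h^2)$.

Take a Schwartz function $g$ with integral $1$ whose Fourier transform is supported in $(-1,1)$. The operator
$$
\hat A''=\int g(s)\,e^{is\hat H/h\eta}\hat A'e^{-is\hat H'/h\eta}\,ds
$$
differs from $\hat A'$ by at most $C\|\hat H\hat A'-\hat A'\hat H'\|/h\eta=\mathcal O(h)$. Because the level spacing exceeds $h\eta$, it has the form $\sum_jA_j|E_{j+k}\rangle\langle E_j|$.

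Up to $\mathcal O(h)$, the vector $\operatorname{Op}(a)\psi_0$ depends only on $a(0,\phi)$ when $a$ is tame. Since $e^{2ik\theta}=1$ at $y=0$, we get $\hat A\psi_0=b(\hat H)\psi_0+\mathcal O(h)$. In the energy basis this reads
$$
\Big(\sum_j|A_{j-k}\alpha_{j-k}-b(E_j)\alpha_j|^2\Big)^{1/2}=\mathcal O(h). \tag{11}
$$
Insert (11) into $\langle\psi_\tau|\hat A''|\psi_\tau\rangle$. The Cauchy-Schwarz inequality gives (10), with an error independent of $\tau$.

Now take $k=\pm1$ and $0\le b\le1$, with $b=1$ on $W_4$. By (8), $\hat A^\dagger\hat A=b(\hat H)^2\zeta(h\hat n)+\mathcal O(h)$, so $|A_j|\le1+\mathcal O(h)$. Equation (11), used for both signs, shows that $|\alpha_{j+1}|-|\alpha_j|$ has $\ell^2$ norm $\mathcal O(h)$ over $W_4$. Cauchy-Schwarz gives the bound on the variation of $p_j$. There are at least $c/h$ such levels, of total weight at most $1$, so each $p_j$ is $\mathcal O(h)$. ∎

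The sums $S_k$ could be large if the spectrum were nearly polynomial in $j$. A quadratic spectrum, for example, revives exactly. The separatrix rules this out at every order. Put $\Omega(I)=F'(I)$, $g_r=\Omega^{(r)}/r!$, and $I_s=I(1)$.

**Lemma 3.** *There is $C$ such that, for all $r\ge1$ and $0<\mu\le1/2$, the set of $I\in(0,I_s)$ with $|g_r(I)|<\mu^{Cr}$ has length at most $\mu$.*

*Proof.* Write $1-E=e^{-v}$ and $x=I_s-I$. By (3) and the logarithmic expansion of $\mathrm K$,
$$
T/2\pi=\kappa v+\kappa'+O(|ve^{-v}|),\qquad-\ln x=v-\ln(\kappa v)+O(1/|v|).
$$
Here $\kappa\ge c$ and $\kappa'$ are real and bounded. These expansions hold holomorphically for large $\operatorname{Re}v$ and $|\operatorname{Im}v|<2\pi$.

The map $v\mapsto-\ln x$ has derivative $1+o(1)$ and changes imaginary parts by $o(1)$. It is therefore injective on this half-strip, and its image contains a half-strip of half-width $3\pi/2$. So $\Omega=2\pi/T$ extends to a bounded holomorphic function of $x$ on a slit disc $|x|\le\rho$, $|\arg x|\le\pi$, with $\rho$ a small constant.

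At $x=-w+i0$ we have $\operatorname{Im}(T/2\pi)=-\pi\kappa+o(1)$. Hence $\operatorname{Im}\Omega\ge c/\ln^2(1/w)$ along the cut. Cauchy's formula on the slit disc gives, for $0<x<\rho/2$,
$$
|g_r|\ge\frac1\pi\int_0^\rho\frac{\operatorname{Im}\Omega(-w+i0)}{(w+x)^{r+1}}\,dw-C(2/\rho)^r\ge\frac{c\,(2x)^{-r}}{\ln^2(1/x)}-C(2/\rho)^r.
$$
In the second step we kept only $x/2\le w\le x$. Thus $|g_r|\ge1$ for all $r\ge1$ and $0<x\le x_0$, where $x_0$ is independent of $r$.

On the interval $[0,I_s-x_0/2]$ we use the Cartan-Remez inequality [16]. Suppose $f$ is holomorphic on a fixed complex neighbourhood of a compact interval, with $|f|\le M$ there and $M\ge2$. If $|f|\ge1$ somewhere on the interval, then the part of the interval where $|f|<\epsilon<1$ has length at most $C\epsilon^{c/\ln M}$.

For $f=g_r$, Cauchy's estimates give $M=C^r$. Taking $\epsilon=\mu^{C'r}$ with $C'$ large proves the lemma. ∎

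We can now bound the sums. For $\tau\ge1$ put
$$
\nu=\frac{\ln(\tau/h)}{\ln(1/h)}\ge1,\qquad\delta=\tau^{-1}+h^{1/\nu^2}.
$$
Note that $h\le\delta\le\tau^{-1}+\varepsilon(\tau)^{1/8}$.

**Lemma 4.** *Let $b$ be tame and supported in $W_5$. There is $c_1>0$, depending only on $B$, $\gamma_0$ and the tameness constants, such that if $\eta=\delta^{c_1}$ is small, then $|S_k[b]|\le\eta^{B+1}$ for $1\le|k|\le\eta^{-B}$.*

*Proof.* All constants below are independent of $c_1$, which is chosen last. Write $e(x)=e^{2\pi ix}$ and $S_k=\sum_jw_je(\Phi(j))$, where $w_j=p_jb(E_j)$ and
$$
\Phi(x)=\pm Q\,G(2hx),\qquad Q=\frac{|k|\tau}\pi,\qquad G(I)=\frac{F_h(I)-F_h(I-2hk)}{2hk}.
$$
Put $Q=h^{-\sigma}$, so that $\sigma\le\nu$. By Lemma 1, $G=\Omega+\mathcal O(h)$ within distance $\eta^C$ of $I(W_2)$. Hence, for all $r\ge1$,
$$
|G^{(r)}|/r!\le\eta^{-Cr},\qquad|G^{(r)}/r!-g_r|\le h\eta^{-Cr}. \tag{12}
$$

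Call $j$ *$r$-good* if $|G^{(r)}(2hj)|/r!\ge\eta^{C_2r}$. We need only $r\le\max(41,2\nu)$. In this range $\eta\ge h^{c_1/\nu^2}$, so a small $c_1$ makes $h\le\eta^{Cr}$ for any prescribed $C$.

Apply Lemma 3 with $\mu=\eta^{C_1}$, and take $C_2$ large compared with $C_1$. If $j$ is not $r$-good, then (12) places all of $[2hj,2hj+2h]$ in the exceptional set. There are at most $\mu/2h$ such $j$, and $w_j=\mathcal O(h)$. For $C_1$ large, their total weight $\sum|w_j|$ is at most $\eta^{B+2}$.

By Lemma 2, $\sum|w_{j+1}-w_j|=\mathcal O(h)$. We may therefore shift the summation index and average over any family of integer shifts $m\in[0,L]$:
$$
|S_k|\le\sum_j|w_j||U_j|+\mathcal O(hL),\qquad U_j=\operatorname{avg}_m\,e(\Phi(j+m)). \tag{13}
$$
We show that $hL$ and $U_j$ are $\mathcal O(\delta^c)$, apart from a set of $j$ of weight at most $2\eta^{B+2}$. Since $\eta=\delta^{c_1}$, this proves the lemma for small $c_1$. Let $\beta_r=\Phi^{(r)}(j)/r!$.

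(i) Suppose $\sigma\le1/2$. Use the shifts $1\le m\le L=\lfloor h^{-1}Q^{-3/4}\rfloor$. Then
$$
\Phi(j+m)=\Phi(j)+\beta_1m+\mathcal O(Q^{-1/2}).
$$
For $1$-good $j$ we have $hQ\eta^C\le|\beta_1|\le1/2$. Summing the geometric series gives $U_j=\mathcal O(Q^{-1/4})$. Also $hL\le Q^{-3/4}$ and $Q\ge1/\pi\delta$, as required.

(ii) Suppose $1/2<\sigma<40$. Choose an integer $r\in[2,41]$ with $h^{3/2}\le Qh^r\le h^{1/2}$, and use $1\le m\le L=\lfloor h^{-7/8}\rfloor$. For $r$-good $j$, (12) gives $\Lambda\le|\Phi^{(r)}|\le2\Lambda$ on $[j,j+L]$, where $\eta^C\le\Lambda/(Qh^r)\le\eta^{-C}$. Van der Corput's derivative test [17] states that, with $K=2^{r-1}$,
$$
|U_j|\le C\big(\Lambda^{1/(2K-2)}+L^{-2/K}\Lambda^{-1/(2K-2)}\big).
$$
Both terms are $\mathcal O(h^{1/(4K)})$, and $hL\le h^{1/8}$.

(iii) Suppose $\sigma\ge40$. Here we follow the Vinogradov-Korobov method [18,19]. Take $M=\lfloor h^{-1/3}\rfloor$ and the shifts $mm'$ with $1\le m,m'\le M$, so that $hL\le h^{1/3}$. Put $d=\lfloor5\sigma\rfloor$.

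For small $c_1$, (12) allows us to replace $\Phi$ by its Taylor polynomial of degree $d$, with error $O(Qh^{(d+1)/4})=O(h)$. It remains to bound
$$
U=M^{-2}\sum_{m,m'}e\Big(\sum_{r=1}^d\beta_rm^rm'^r\Big).
$$
For $r$-good $j$ we have
$$
h^{1.01r-\sigma}\le|\beta_r|\le h^{0.99r-\sigma}. \tag{14}
$$
By Markov's inequality, apart from weight $2\eta^{B+2}$, each $j$ is $r$-good for at least half of the integers $r\in[3\sigma/2,2\sigma]$. This gives at least $\sigma/5$ values of $r$.

Let $s=4d^2$. Let $\mathcal N(\mathbf x)$ count the integer solutions of
$$
\sum_{i=1}^s(m_i^r-m_{s+i}^r)=x_r\quad(1\le r\le d),\qquad1\le m_i\le M.
$$
Then $\mathcal N(\mathbf x)\le\mathcal J:=\mathcal N(0)$ and $\sum\mathcal N=M^{2s}$. The support of $\mathcal N$ lies in the box $|x_r|\le Y_r:=sM^r$. Ford's form of Vinogradov's mean value theorem [19, Theorem 3] gives, for $d\ge200$,
$$
\mathcal J\le d^{3d^3}M^{2s-d(d+1)/2+d^2/1000}. \tag{15}
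$$
His bound is stated for some $s\le3.22d^2$. It extends to our $s$ because increasing $s$ by one multiplies $\mathcal J$ by at most $M^2$.

Put $X(\mathbf x)=|\sum_me(\sum_r\beta_rx_rm^r)|$. Two applications of Hölder's inequality give
$$
|M^2U|^{2s}\le M^{2s-1}\sum_{\mathbf x}\mathcal NX,\qquad\Big(\sum_{\mathbf x}\mathcal NX\Big)^{2s}\le M^{2s(2s-1)}\mathcal J\sum_{\mathbf x}X^{2s},
$$
with sums over the box. Expanding $X^{2s}$ yields Korobov's inequality
$$
|U|^{4s^2}\le M^{-4s}\mathcal J^2\prod_{r=1}^dZ_r,\qquad Z_r=\sum_{|x|\le Y_r}\Big|\sum_{|x'|\le Y_r}e(\beta_rxx')\Big|. \tag{16}
$$

Always $Z_r\le9Y_r^2$. If $0<|\beta_r|\le1/2$, sum the inner geometric series and split the outer sum into blocks of length $\lfloor1/(2|\beta_r|)\rfloor$. This gives
$$
\frac{Z_r}{Y_r^2}\le C\ln\frac2{|\beta_r|}\Big(|\beta_r|+\frac1{Y_r}+\frac1{|\beta_r|Y_r^2}\Big).
$$
For our good values of $r$, (14) and $M\ge h^{-0.33}$ bound each term in parentheses by $h^{0.3\sigma}$. Hence $Z_r\le9Y_r^2h^{\sigma/4}$ for small $h$.

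Together these factors save $h^{\sigma^2/20}$, while the loss from (15) is $M^{d^2/500}\le h^{-\sigma^2/60}$. Thus
$$
|U|^{4s^2}\le d^{6d^3}(3s)^{2d}h^{\sigma^2/30}.
$$
Since $4s^2=64d^4$, we obtain $|U|\le Ch^{c/\sigma^2}\le C\delta^c$. ∎

*Proof of the theorem.* Let $0\le a(y)\le1$ be a step function smoothed over a width $\eta^2$. All the distributions are even, so we may replace $a$ by its even part. Choose a tame $0\le\chi\le1$, supported in $W_5$ and equal to $1$ on $W_6$.

Rays with energy outside $W_6$ have weight at most $C\eta^{1/2}$. Equations (8), (9) and (10), with $k=0$ and $b=2\chi-\chi^2$, give at all times
$$
\|[1-\operatorname{Op}(\chi(H))]\psi_\tau\|^2\le C\eta^{1/2}+\mathcal O(h).
$$
Expand $a\chi(H)=\sum_kb_k(H)e^{2ik\theta}$. The $b_k$ are uniformly tame and decay rapidly in $k$. Fix $B$ so that the terms with $|k|>\eta^{-B}$ have total $C^2$ norm at most $\eta$. Lemma 2 gives
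$$
\langle\psi_\tau|a(h\hat n)|\psi_\tau\rangle=\sum_{|k|\le\eta^{-B}}S_k[b_k]+O(\eta^{1/4})+\mathcal O(h). \tag{17}
$$

For (a), take $\eta=\delta^{c_1}$. If this is not small, the claim is trivial. By (9), $S_0[b_0]=\int aP\,dy+O(\eta^{1/2})$. By Lemma 4, the other terms total at most $2\eta$.

To remove the smoothing, note that $x_+\ge c\eta$ and $-x_-\ge c\eta$ on $W_6$. By (2), such a ray spends at most a fraction $Cw^{1/2}\eta^{-3/4}$ of its period in any interval of length $w$. So $P$ gives mass at most $C\eta^{1/4}$ to an interval of length $\eta^2$. Therefore $D\le C\eta^{1/4}$, which proves (a).

For (b), first suppose $\tau\le h^{-c_2}$, and take $\eta=h^{c_3}$. Equations (7) and (9) give
$$
S_k[b_k]=\int_0^{2\pi}b_k(E)e^{2ik\tau\omega(E)}\frac{d\phi_0}{2\pi}+\mathcal O(h(1+\tau)^C),\qquad E=-\cos\phi_0.
$$
The integral is the ray average of $b_k(H)e^{2ik\theta}$ at time $\tau$. For small $c_2,c_3$, (17) then shows that the quantum and ray averages of $a$ differ by $O(\eta^{1/4})$. Hence $D_{\rm ray}\le Ch^c$, which suffices because $h\le\varepsilon^{1/2}$.

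Letting $h\to0$ at fixed $\tau$ and $\gamma$ in this estimate and in (a) shows that the ray distribution is within $C\tau^{-c}$ of $P$. For $\tau>h^{-c_2}$, part (b) now follows from (a) and the triangle inequality.

For (c), fix $\eta$ small. By (9), at most $C/h$ levels carry weight at least $0.99$. Dirichlet's approximation theorem gives a positive integer $n_0\le100^{C/h}$ such that, at $\tau=n_0\tau_0$, all their phases lie within $2\pi/100$ of a multiple of $2\pi$. The overlap with $\psi_0$ then exceeds $0.97$ in modulus. ∎

Table I summarizes the time scales.

| Time | $D(\tau)$ | $D_{\rm ray}(\tau)$ |
|---|---|---|
| $1\le\tau\le\lambda^A$, $A\ge1$ | $\le C(\tau^{-c}+\lambda^{-c/A^2})$ | $\le C\lambda^{-c/A^2}$ |
| $\tau\to\infty$, $\ln\tau=o((\ln\lambda)^{3/2})$ | $\to0$ | $\to0$ |
| some large $\tau\le e^{C\sqrt\lambda}$ | $\ge0.45$ | bounded away from $0$ |

*Table I. Distance of the quantum number distribution from the ergodic distribution and from the rays, as $\lambda\to\infty$.*

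In an experiment, $D$ is obtained by repeating the quench with a single long hold time and recording $n$. Bins whose width is a small fixed fraction of $\sqrt\lambda$ suffice. Our constants are far too weak to guarantee a particular accuracy at laboratory values of $\lambda$, so the theorem is an asymptotic statement. It also concerns cumulative probabilities and does not resolve single Airy fringes, for which second quantization remains essential [2].

*Conclusions* After a quench from a balanced Fock state, MF rays and their accumulating caustics describe the coarse-grained number distribution of a BJJ for longer than any power of $\lambda$. Once the initial oscillations have decayed, that distribution is ergodic at every instant in this range. The mechanism is the logarithmic singularity at the separatrix, which prevents the spectrum from being locally polynomial at any order. Ergodicity first fails again at a time between $\exp[c(\ln\lambda)^{3/2}]$ and $\exp(C\sqrt\lambda)$. The exponent $3/2$ comes from Vinogradov's method, and we do not claim that it is optimal.

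---

[1] M. V. Berry and D. H. J. O'Dell, J. Phys. A **32**, 3571 (1999).

[2] D. H. J. O'Dell, Phys. Rev. Lett. **109**, 150406 (2012); arXiv:1202.1341.

[3] J. Mumford, E. Turner, D. W. L. Sprung, and D. H. J. O'Dell, arXiv:1610.08031.

[4] W. Kirkby, Y. Yee, K. Shi, and D. H. J. O'Dell, arXiv:2102.00288.

[5] A. Agarwal, M. Kulkarni, and D. H. J. O'Dell, arXiv:2301.08410.

[6] R. Schubert, Commun. Math. Phys. **256**, 239 (2005); arXiv:math/0402038, Theorem 2.

[7] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).

[8] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[9] R. W. Robinett, Phys. Rep. **392**, 1 (2004).

[10] N. Anantharaman, C. Fermanian-Kammerer, and F. Macià, arXiv:1403.6088.

[11] M. Kotowski and M. Oszmaniec, arXiv:2601.10409.

[12] O. Ivanovici, arXiv:2510.01779.

[13] J. R. Anglin, P. Drummond, and A. Smerzi, Phys. Rev. A **64**, 063605 (2001).

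[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[15] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chaps. 4 and 5.

[16] A. Brudnyi, arXiv:math/9908105; F. Nazarov, M. Sodin, and A. Volberg, arXiv:math/0108213.

[17] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Theorems 5.9, 5.11 and 5.13.

[18] H. Iwaniec and E. Kowalski, *Analytic Number Theory* (AMS, 2004), Chap. 8.

[19] K. Ford, Proc. London Math. Soc. **85**, 565 (2002); arXiv:1910.08209.
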